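\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\oM}{\overline{M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}

\begin{document}

\title[Picard group of the moduli of sheaves on a ruled surface]
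{Splitting types, polarizations and the Picard group of the moduli of sheaves on a ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\pi:X\to C$ be a $\PP^1$-bundle over a smooth complex projective curve of genus $g\geq1$. We write $f$ for a fibre, $C_0$ for a minimal section, $e=-(C_0^2)$, and $J$ for the Jacobian of $C$. Given an ample divisor $H$ and a numerical class $v$ of rank $r\geq2$ and positive discriminant, let $\oM_H(v)$ be the moduli scheme of Gieseker semi-stable sheaves of class $v$. The polarization matters only through the number $t=(H^2)/2(H,f)^2$, which takes all rational values greater than $\max(0,e/2)$.

Qin \cite{Q} studied the Picard group of $\oM_H(v)$ in rank 2. Yoshioka \cite{Y1} treated higher ranks under three assumptions: $e>2g-2$, $H$ lies on no wall, and $r$ does not divide $(c_1,f)$ (for $(c_1,f)=0$ see \cite{Y2}). He proved that $\oM_H(v)$ is locally factorial and that
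\begin{equation}\label{eq:main}
\Pic(\oM_H(v))\cong\Pic(J\times J)\oplus\Z^{\oplus a}.
\end{equation}
He determined $a$ for $g\geq2$, and showed that $1\leq a\leq3$ for $g=1$. His first assumption forces $2t>2g-1$, which is also the range of Walter's irreducibility theorem \cite{W}. Irreducibility was recently extended to $2t>2g-2$, that is, to $(K_X,H)<0$ \cite{Y3}. In that range deformations are unobstructed; for the cohomology of the smooth moduli spaces see \cite{Ma} and \cite{Mo}. On arbitrary surfaces, Li \cite{L} studied the rational Picard group for $r=2$ and $c_2\gg0$.

In this paper we drop the three assumptions and require only
\begin{equation}\label{eq:range}
2t>g-1.
\end{equation}
This holds for every $H$ if $g=1$ or $e\geq g-1$. Under \eqref{eq:range} we shall prove that every non-empty $\oM_H(v)$ is a normal variety and satisfies \eqref{eq:main}, the free part being generated by determinant line bundles. In one case of minimal discriminant, $J\times J$ must be replaced by $C\times J$. We determine $a$ for every $v$, also when $H$ lies on a wall (Theorem \ref{thm:g2} for $g\geq2$, Theorem \ref{thm:g1} for $g=1$). Off the walls, $\oM_H(v)$ is locally factorial if $g=1$ or $2t>g$.

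For $g\geq2$ these two bounds are optimal in the following sense. Every polarization with $2t<g-1$ has a reducible moduli space, and every polarization with $g-1<2t<g$ has one which is not $\Q$-factorial. The formula for the Picard group is itself false without a hypothesis on $H$. It fails whenever $2t<1$, so that \eqref{eq:range} cannot be lowered for $g=2$. For $g\geq3$ it fails on suitable surfaces when $2t$ is just below $(g-2)/3$. We do not determine how far below the range \eqref{eq:range} the formula survives for $g\geq3$, and we do not treat the value $2t=g-1$.

In section 2, we shall stratify the stack of sheaves by the splitting type on the generic fibre. Such stratifications appear in \cite{GL} and \cite{Mo}. An exact formula for the codimension of the strata takes the place of the vanishing of $\Ext^2$, and lets us cross walls as in \cite{Y1} and \cite{Y3}. In section 3, we shall compute the Picard group of the stack of sheaves of balanced splitting type, by reduction to bundles on $C$ as in \cite{Y1}. In section 4, we compare this stack with the semi-stable one for $g\geq2$. Unbalanced sheaves may form divisors, and the main point is that these are never $\Q$-Cartier. Section 5 contains the two theorems. For $g=1$ the unbalanced divisors are Cartier, and the answer resembles Dr\'ezet's description \cite{D} of the Picard group on $\PP^2$ by exceptional bundles. The counterexamples are given in section 6.

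\section{Splitting types and walls}

\subsection{}Notation

We set $\sigma=C_0+\frac e2f$ and $H_t=\sigma+tf$. Then $(\sigma^2)=0$, $(\sigma,f)=1$ and $K_X\equiv-2\sigma+(2g-2)f$. For a sheaf or a class $E$ of positive rank, we write
\[
\frac{c_1(E)}{\rk E}=\alpha(E)\sigma+\beta(E)f,\qquad
\mu_t=\beta+t\alpha,\qquad \Delta=\alpha\beta-\frac{\ch_2}{\rk}.
\]
With primes denoting the invariants of $E'$, the Riemann-Roch theorem reads
\begin{equation}\label{eq:RR}
-\chi(E,E')=\rk E\,\rk E'\,\bigl((\alpha'-\alpha+1)(g-1+\beta-\beta')+\Delta+\Delta'\bigr).
\end{equation}

Let $N\cong\Z^4$ be the numerical Grothendieck group of $X$. For $P=(\rho,d)\in\Q^2$, let $P(k)\in N\otimes\Q$ be the class with Chern character $(\rho+df)(1+k\sigma)$. It is linear in $P$ and affine in $k$. We call $\rho$ the rank of $P$, and set $\langle(\rho,d),(\rho',d')\rangle=\rho d'-\rho'd$. If $F$ is a sheaf on $C$ of rank $\rho$ and degree $d$, then $\pi^*F(kC_0)$ has class $P(k)$ with $P=(\rho,d-k\rho e/2)$. These $P$ generate a lattice $\Gamma_k$, which we identify with the numerical Grothendieck group of $C$. We have $N=\Gamma_{k+1}(k+1)\oplus\Gamma_k(k)$.

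We fix a line bundle $\Theta$, and denote by $p(E)$ the reduced Hilbert polynomial of $E\otimes\Theta$ with respect to $H_t$. Semi-stability refers to $p$. The choice of $\Theta$ plays no role in the proofs; it allows us to twist $v$ by a line bundle even on a wall. Let $\cM_t(v)\subset\cM_t^\mu(v)$ be the stacks of semi-stable and of $\mu_t$-semi-stable sheaves of class $v$, and $\oM_t(v)$ the moduli scheme of $\cM_t(v)$. In this section $v$ is any class of rank $r>0$.

\begin{defn}
A \emph{$t$-sequence} for $E$ is an exact sequence $0\to E_1\to E\to E_2\to0$ of non-zero $\mu_t$-semi-stable sheaves of the same slope. It is \emph{rising} if $\alpha(E_1)<\alpha(E_2)$, and \emph{falling} if $\alpha(E_1)>\alpha(E_2)$. We call $t$ a \emph{wall} if some sheaf of class $v$ has a rising or falling $t$-sequence.
\end{defn}

The walls are locally finite \cite[Lemma 2.2]{Y1}.

\begin{lem}\label{lem:basic}
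(1) If $F$ is a stable (resp.\ semi-stable) bundle on $C$, then $\pi^*F(kC_0)$ is $\mu_t$-stable (resp.\ semi-stable) for all $t$.

(2) Let $t<t'$. If $E$ is $\mu_{t'}$-semi-stable but not $\mu_t$-semi-stable, then it has a rising $s$-sequence with $t<s\leq t'$.
\end{lem}

\begin{proof}
(1) On a smooth curve in a multiple of $H_t$, the bundle $\pi^*F$ is the pull-back of $F$ by a finite map, and so is semi-stable. Hence $\pi^*F$ is $\mu_t$-semi-stable for all $t$. A saturated subsheaf of the same slope must then have $\alpha=0$, so it is the pull-back of a subbundle of $F$ with the slope of $F$.

(2) By Grothendieck's lemma, the saturated subsheaves which destabilize $E$ at $t$ have finitely many $(\rk,c_1)$. Each of them has smaller $\alpha$ than $E$, and has the slope of $E$ at one value in $(t,t']$. Let $s$ be the largest of these values.
\end{proof}

\subsection{}
Let $E$ be a torsion free sheaf, and $\bigoplus_i\cO(a_i)$ its restriction to the generic fibre. We call the $a_i$ the \emph{exponents} of $E$. Under specialization $\sum a_i^2$ cannot decrease, and it is constant only if the exponents are. We say that $E$ is \emph{balanced} if its exponents differ by at most 1. Then $\Ext^2(E,E(-f))=0$. Walter \cite[Proposition 2]{W} proved that the torsion free sheaves of class $v$ with this vanishing form a smooth irreducible stack. So the stack $\cB(v)$ of balanced sheaves is smooth and irreducible of dimension $-\chi(v,v)$, or empty. In rank one this is the irreducibility of the Hilbert scheme of points.

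Let $E_{\geq k}\subset E$ be the saturated subsheaf which restricts to $\bigoplus_{a_i\geq k}\cO(a_i)$. We set
\[
G_k=E_{\geq k}/E_{\geq k+1},\qquad \rho_k=\rk G_k,\qquad n_k=\rho_k\Delta(G_k).
\]
Then $n_k$ is the length of $R^1\pi_*G_k(-(k+1)C_0)$. Thus it is a non-negative integer, and it vanishes exactly when $G_k(-kC_0)$ is the pull-back of a bundle on $C$. The sequence $\tau$ of the classes of the $G_k$ is the \emph{type} of $E$. A bounded family has finitely many types. We have
\begin{equation}\label{eq:ext2}
\Ext^2(G_l,G_k)=\Hom(G_k,G_l\otimes K_X)^\vee=0\qquad(l\leq k+1).
\end{equation}
Hence the stack $\cS_\tau$ of sheaves of type $\tau$, with their filtrations, is an iterated vector bundle stack over $\prod_k\cB([G_k])$. It is irreducible, and
\[
\dim\cS_\tau=-\chi(v,v)-c(\tau),\qquad c(\tau):=-\sum_{k>l}\chi(G_k,G_l).
\]
We introduce the following numbers, which depend on $t$:
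\begin{gather*}
q(k)=(k+1)(g-1+tk),\qquad
\delta_k=\rk(E_{\geq k})\bigl(\mu_t(E)-\mu_t(E_{\geq k})\bigr),\\
\epsilon(E)=r\Delta(E)-t\sum_i(a_i-\alpha(E))^2.
\end{gather*}
If $E$ is $\mu_t$-semi-stable, then all $\delta_k\geq0$.

\begin{lem}\label{lem:formula}
We set $\rho_{<m}=\sum_{k<m}\rho_k$ and $\rho_{>m}=\sum_{k>m}\rho_k$. Then
\begin{gather}
\epsilon(E)=\sum_kn_k+\sum_k\delta_k,\label{eq:eps}\\
c(\tau)=\sum_{k>l}\rho_k\rho_l\,q(l-k)+\sum_k(r-\rho_k)n_k
+\sum_m(\rho_{<m}\delta_{m+1}+\rho_{>m}\delta_m).\label{eq:c}
\end{gather}
If $E_1$ and $E_2$ are torsion free with exponents $a_i$ and $b_j$, and $\mu_t(E_1)=\mu_t(E_2)$, then $\epsilon(E_1\oplus E_2)=\epsilon(E_1)+\epsilon(E_2)$ and
\begin{equation}\label{eq:d}
-\chi(E_1,E_2)=\sum_{i,j}q(b_j-a_i)+\rk(E_2)\epsilon(E_1)+\rk(E_1)\epsilon(E_2).
\end{equation}
\end{lem}

\begin{proof}
We write $\alpha,\beta,\mu$ for the invariants of $E$, and $\beta_k,\mu_k$ for those of $G_k$. The additivity of $\ch_2$ gives $r\Delta(E)=\sum n_k-\sum\rho_k(k-\alpha)(\beta_k-\beta)$. We substitute $\beta_k-\beta=\mu_k-\mu-t(k-\alpha)$ and $\rho_k(\mu-\mu_k)=\delta_k-\delta_{k+1}$, and sum by parts. This gives \eqref{eq:eps}, which implies the additivity of $\epsilon$. By \eqref{eq:RR},
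\[
-\chi(G_k,G_l)=\rho_k\rho_l\,q(l-k)+\rho_ln_k+\rho_kn_l+(k-l-1)\rho_k\rho_l(\mu_l-\mu_k).
\]
For $k>l$ there are $k-l-1$ integers $m$ with $k>m>l$, and for fixed $m$ we have $\sum_{k>m>l}\rho_k\rho_l(\mu_l-\mu_k)=\rho_{<m}\delta_{m+1}+\rho_{>m}\delta_m$. This proves \eqref{eq:c}. Finally, \eqref{eq:RR} gives
\begin{equation}\label{eq:d2}
-\chi(E_1,E_2)=\rk E_1\,\rk E_2\,\bigl(q(\alpha(E_2)-\alpha(E_1))+\Delta(E_1)+\Delta(E_2)\bigr).
\end{equation}
Since $q$ is quadratic with leading coefficient $t$, this is \eqref{eq:d}.
\end{proof}

In particular $\epsilon(E)\geq0$ for a $\mu_t$-semi-stable sheaf $E$. If moreover $\Delta(E)\leq0$, then $E=\pi^*F(kC_0)$ with $F$ semi-stable, and we are in the case of curves \cite{DN}.

\begin{rem}\label{rem:between}
Suppose that $E$ is $\mu_t$-semi-stable, that all $G_k$ are semi-stable, and that every $t$-sequence satisfies $E_{\geq k+1}\subset E_1\subset E_{\geq k}$ for some $k$. Then $E$ is semi-stable if and only if $p(E_{\geq k})\leq p(E)$ whenever $E_{\geq k}\neq0$. Indeed, $\rk(E_1)(p(E_1)-p(E))$ is at most a convex combination of the same expressions for $E_{\geq k+1}$ and $E_{\geq k}$.
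\end{rem}

\subsection{}
From here to the end of section 5 we assume \eqref{eq:range}. Then $q(k)\geq0$ for all integers $k$, and $q(k)\geq q(-2)=2t-g+1>0$ for $k\leq-2$.

\begin{prop}\label{prop:lci}
If $\cM^\mu_t(v)$ is not empty, it is an irreducible local complete intersection of dimension $-\chi(v,v)$, and the balanced sheaves are dense in it. If $2t>g$, the unbalanced sheaves have codimension at least 2.
\end{prop}

\begin{proof}
By \eqref{eq:c}, an unbalanced type occurring in $\cM_t^\mu(v)$ has $c(\tau)\geq2t-g+1>0$. By deformation theory, every component has dimension at least $-\chi(v,v)$, and the stack is a local complete intersection where equality holds \cite[Proposition 2.2.8]{HL}. So every component meets $\cB(v)$.
\end{proof}

\begin{lem}\label{lem:codim}
(1) We fix the classes and the exponents $a_i$, $b_j$ of $E_1$, $E_2$. The sheaves having a $t$-sequence with these invariants have codimension at least
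\[
-\chi(E_1,E_2)-(g-1)\sum_{i,j}\max(b_j-a_i-1,0)
\]
in $\cM_t^\mu(v)$.

(2) Assume that $\alpha(v)\in\Z$. The members of $\cB(v)$ with a saturated subsheaf $E'$ of a given class such that $\alpha(E')=\alpha(v)$, with quotient $E''\neq0$, have codimension at least
\[
r'r''(g-1+\beta(E')-\beta(E''))+r''n'+r'n''.
\]
Here $r'=\rk E'$ and $n'=r'\Delta(E')\geq0$, and likewise for $E''$. We have $n'+n''=r\Delta(v)$. A member of $\cB(v)$ having no such subsheaf with $\beta(E')>\beta(v)$ is $\mu_{t'}$-semi-stable for $t'\gg0$.
\end{lem}

\begin{proof}
(1) By Proposition \ref{prop:lci}, the stack of these sequences has dimension at most
\[
-\chi(E_1,E_1)-\chi(E_2,E_2)-\chi(E_2,E_1)+\max\dim\Ext^2(E_2,E_1).
\]
The last space is dual to $H^0(C,V)$, where $V=\pi_*\mathcal Hom(E_1,E_2\otimes K_X)$ is a bundle of rank $\sum\max(b_j-a_i-1,0)$. Let $D$ be an effective divisor of degree $g-1$ on $C$. Since $(K_X-\pi^*D,H_t)=g-1-2t<0$, we get $H^0(V(-D))=0$. Hence $h^0(V)\leq(g-1)\rk V$.

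(2) All exponents of $E'$ and $E''$ are equal to $\alpha(v)$, so $\Ext^2(E'',E')=0$. The same count gives the bound $-\chi(E',E'')$, which is the stated number. Any other subsheaf of $E$ has $\alpha\leq\alpha(v)-1/r$, and its slope $\mu_t$ is bounded above. This gives the last assertion.
\end{proof}

\section{The stack of balanced sheaves}

\subsection{}
Let $r\geq2$ and $\Delta(v)>0$. After a twist we may assume that $0<\alpha(v)\leq1$. We write
\[
v=A(1)+B(0),\qquad r_1=\rk A=(c_1(v),f),\qquad r_0=\rk B=r-r_1,
\]
and we omit $v$ from the notation for the stacks. If $r_0>0$, we set $t_0=r^2\Delta(v)/r_0r_1$, so that $\mu_t(B(0))-\mu_t(A(1))=t_0-t$. If $r_0=0$, then $B=(0,n)$ with $n=r\Delta(v)$, and we set $t_0=\infty$. We also set $A^+=A+(0,1)$ and $B^-=B-(0,1)$.

Let $\Phi_j(E)=R\pi_*(E\otimes\omega_{X/C}(-jC_0))[1]$ be the left adjoint of $F\mapsto\pi^*F(jC_0)$. By \cite{O}, there is a functorial triangle
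\begin{equation}\label{eq:triangle}
\pi^*(R\pi_*E(-C_0))(C_0)\to E\to\pi^*\Phi_0(E),
\end{equation}
and $R\pi_*E(-C_0)$ is $\Phi_{-1}(E)[-1]$ up to a twist. On classes, $\Phi_j:N\to\Gamma_j$ sends $P(k)$ to $(j-k+1)P$. We define $u_j\in N^\vee=\Hom(N,\Z)$ by
\[
u_j(w)=\langle\Phi_j(v),\Phi_j(w)\rangle .
\]

The determinants of $\Phi_0(E)$ and $\Phi_{-1}(E)$ give a morphism from the stack of sheaves to $J\times J$. By the relative Euler sequence they determine all $\det\Phi_j(E)$. We set $Y=J\times J$, except that $Y=C\times J$ if $r_0=0$ and $n=1$. In that case $\Phi_0(E)$ is a sheaf of length one for balanced $E$. If moreover $g\geq2$, then every member of $\cM_t^\mu$ is balanced, since $\epsilon(E)\geq0$ and $2t>1$. Thus $\cB$ and $\cM_t^\mu$ always map to $Y$.

Let $\cU$ be an open substack of one of these stacks, with universal sheaf $\mathcal E$. Every $u\in N^\vee$ has the form $\chi(\,\cdot\otimes\xi)$ with $\xi\in K(X)$. The determinant of cohomology of $\mathcal E\otimes\xi$ is a line bundle on $\cU$. The numerically trivial classes $\xi$ are generated by twists of differences of two fibres, and these give line bundles coming from $Y$ (cf.\ \cite[Lemma 5.2]{Y1}). So we obtain a homomorphism
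\[
\lambda:N^\vee\to\Pic(\cU)/\Pic(Y).
\]
At a point $E_1\oplus E_2$, the scalar automorphisms of $E_1$ act on the fibre of $\lambda(u)$ with weight $u(E_1)$.

\begin{defn}
$R(\cU)$ denotes the kernel of $\lambda$. We call $\cU$ \emph{tautological} if $\lambda$ is surjective and $\Pic(Y)\to\Pic(\cU)$ is injective.
\end{defn}

\begin{lem}\label{lem:tools}
(1) Any three of the $u_j$ are linearly independent. If $\Phi_j(v)$ is primitive, so is $u_j$. If $\Phi_j(v)$ and $\Phi_{j+1}(v)$ are primitive, then $u_j$ and $u_{j+1}$ span a direct summand of $N^\vee$.

(2) Assume that for all $E\in\cU$ the complex $\Phi_j(E)$ is a shift of a line bundle or, if $g=1$, of a stable sheaf. Then $u_j\in R(\cU)$.

(3) Let $\cU$ be smooth, $D$ an irreducible proper closed subset, and $u\in R(\cU\setminus D)$. Assume that $\cU$ contains a point $E_1\oplus E_2$ with $u(E_1)=\pm1$. Then $D$ is a divisor and $\lambda(u)=\pm[D]$.

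(4) Let $\cU$ be smooth and tautological, and let $\cU'$ be a dense open substack whose complement contains at most $m$ prime divisors. Assume that $R(\cU')$ contains a direct summand $R'$ of $N^\vee$ of rank $\rk R(\cU)+m$. Then $\cU'$ is tautological and $R(\cU')=R'$.
\end{lem}

\begin{proof}
(1) We have $u_j(A'(1)+B'(0))=\langle j(A+B)+B,\,j(A'+B')+B'\rangle$. The coefficients of $1,j,j^2$ are independent linear forms in $(A',B')$, because $\langle A,B\rangle=r^2\Delta(v)\neq0$. The rest holds since $(\Phi_j,\Phi_{j+1}):N\to\Gamma_j\oplus\Gamma_{j+1}$ is an isomorphism.

(2) These sheaves have a fine moduli space, which the determinant identifies with $J$ \cite{A}. So $\Phi_j(\mathcal E)$ comes from $Y\times C$, up to a twist by a line bundle on $\cU$. The twist does not affect $\lambda(u_j)$, as $u_j(v)=0$.

(3) The weight shows that $\lambda(u)\neq0$. Hence $D$ is a divisor and $\lambda(u)=m[D]$, where $m$ divides the weight $\pm1$.

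(4) $\Pic(\cU')$ is the quotient of $\Pic(\cU)$ by the classes of these divisors, and their images generate $R(\cU')/R(\cU)$. Comparing ranks, we see that $R(\cU')=R'$ and that the images are independent. So no non-zero combination of the divisors comes from $Y$.
\end{proof}

\subsection{}
We shall use two known results. First, for $\rho\geq2$, the stack of bundles of rank $\rho$ on $C$ with an isomorphism of the determinant to a fixed line bundle is smooth and irreducible and has only constant functions. Its Picard group is freely generated by the determinant of cohomology (\cite{BL}, \cite[Propositions 4.2.3, 4.4.7]{BH}; see also \cite[Theorem 3.1]{Ho}). Let $\Bun$ be the stack of all bundles of rank $\rho$ and a given degree, with universal bundle $\mathcal F$, and fix $x\in C$. Applying this result to the geometric fibres of the determinant map, we get for every smooth connected stack $T$
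\begin{equation}\label{eq:bun}
\Pic(\Bun\times T)=\Pic(J\times T)\oplus\Z\det\mathcal F_x\oplus\Z\det R\Gamma(\mathcal F).
\end{equation}
For $\rho=1$ we have $\Bun=J\times B\mathbb G_m$, and the last summand is absent.

Secondly, for $n\geq2$, the symmetric product satisfies $H^1(S^nC,\Z)=H^1(J,\Z)$ and $H^2(S^nC,\Z)=H^2(J,\Z)\oplus\Z[x+S^{n-1}C]$ \cite{Mac}. Hence
\begin{equation}\label{eq:sym}
\Pic(J\times S^nC)=\Pic(J\times J)\oplus\Z[x+S^{n-1}C].
\end{equation}

If $r_0>0$, a type occurring in $\cB$ is determined by $(n_1,n_0)$, and $c(\tau)=r_0n_1+r_1n_0$. Let $\cB^0$ be the open stratum $(0,0)$. Its complement contains at most two prime divisors:
\begin{itemize}
\item if $r_1=1$, the closure $D_{-1}$ of the stratum $(0,1)$, on which $[G_1]=A^+(1)$;
\item if $r_0=1$, the closure $D_0$ of the stratum $(1,0)$, on which $[G_0]=B^-(0)$.
\end{itemize}

\begin{prop}\label{prop:B}
$\cB$ is tautological. We have $R(\cB)=\Z u_0$ if $r_0=0$ and $n=1$, and $R(\cB)=0$ otherwise. Moreover $[D_j]=\pm\lambda(u_j)$, except that for $r=2$ and $j=0$ this holds modulo $[D_{-1}]$.
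\end{prop}

\begin{proof}
Assume first that $r_0>0$. Then $\cB^0$ is a vector bundle stack over a product of two stacks $\Bun$. By \eqref{eq:bun} and Lemma \ref{lem:tools} (2), it is tautological, and $R(\cB^0)$ has as a basis those $u_j$ for which $D_j$ is defined. The units on $\cB^0$ are constant, so the $D_j$ freely generate the kernel of $\Pic(\cB)\to\Pic(\cB^0)$. It therefore suffices to prove the assertion on $[D_j]$.

We have $u_{-1}(A^+(1))=1$ if $r_1=1$, and $u_0(B^-(0))=-1$ if $r_0=1$. For $r\geq3$ there is at most one $D_j$, and we apply Lemma \ref{lem:tools} (3) to $G_1\oplus G_0$. Let $r=2$. The open set on which $R\pi_*E(-C_0)$ is a line bundle contains the whole stratum $(1,0)$ and misses $D_{-1}$. So the same lemma applies to $u_{-1}$ on $\cB$, and to $u_0$ on $\cB\setminus D_{-1}$.

Assume next that $r_0=0$. Let $\mathcal K$ be the stack of extensions
\[
0\to\pi^*F(C_0)\to E\to\pi^*T\to0,
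\]
where $F$ is a bundle of class $A$ and $T$ is a torsion sheaf of length $n$. It is a vector bundle stack over the stack of pairs $(F,T)$. By \eqref{eq:triangle}, it is an open substack of the stack of coherent sheaves. We claim that $\mathcal K$ and $\cB$ agree outside codimension 2.

Outside codimension 3 we have $T=\cO_D$ with $D\in S^nC$. In this case, if $E$ has torsion, the extension splits over some $\cO_f(-m)\subset\cO_f\subset\pi^*T$. The map $\Ext^1(\cO_f,\pi^*F(C_0))\to\Ext^1(\cO_f(-m),\pi^*F(C_0))$ is injective, so the extension splits over $\cO_f$. This is a condition of codimension $2r$. Conversely, if $E\in\cB\setminus\mathcal K$, then $R^1\pi_*E(-C_0)\neq0$. So $E|_f=F'\oplus\cO_f(-m)$ with $m\geq1$ for some fibre $f$, and
\[
\dim\Ext^1_f(E|_f,E|_f)\geq-\chi(F',\cO_f(-m))=r+m+(r-1)(m-1)\geq r+1.
\]
Restriction from $\cB$ to the stack of sheaves on a fixed fibre is smooth \cite[Lemma 4]{W}. Letting the fibre vary, we see that $\cB\setminus\mathcal K$ has codimension at least $r$. This proves the claim.

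The stack of the sheaves $\cO_D$ is the classifying stack over $S^nC$ of the group scheme with fibres $H^0(\cO_D)^\times$. Its characters are the powers of the norm, since monodromy permutes the points of $D$ transitively. So \eqref{eq:bun} shows that $\Pic(\cB)$ is the direct sum of $\Pic(J\times S^nC)$ and the free group on $\det F_x$, $\det R\Gamma(F)$ and $\det R\Gamma(T)$. The determinant of the derived restriction of $T$ to $x$ is $\cO(x+S^{n-1}C)$, and it represents $\pm\lambda(u_0)$ if $n=1$. These four line bundles are the images of a basis of $N^\vee$. We conclude by \eqref{eq:sym}.
\end{proof}

\section{The existence of semi-stable sheaves}

\subsection{}
Throughout this section $g\geq2$. The following lemma holds for any class of positive rank.

\begin{lem}\label{lem:key}
Let $t\leq t'$, and let $E$ be a very general member of an irreducible subset of codimension at most 3 in $\cM^\mu_{t'}(v)$. Then $E$ is $\mu_t$-semi-stable, and every $t$-sequence for $E$ satisfies $E_{\geq k+1}\subset E_1\subset E_{\geq k}$ for some $k$.
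\end{lem}

\begin{proof}
Let $s\geq t$. For $k\geq1$, we have at $s$
\[
q(k)-(g-1)(k-1)=2(g-1)+sk(k+1)>3(g-1)\geq3.
\]
By \eqref{eq:d} and Lemma \ref{lem:codim} (1), the sheaves having an $s$-sequence with some $b_j>a_i$ form countably many loci of codimension at least 4. So every $s$-sequence for $E$ has $b_j\leq a_i$ for all $i,j$. In particular it is not rising, and $E$ is $\mu_t$-semi-stable by Lemma \ref{lem:basic} (2). Such a sequence splits on the generic fibre, and we take $k=\min a_i$.
\end{proof}

\begin{prop}\label{prop:exist}
$\cM_t$ is non-empty if and only if $p(A(1))\leq p(v)$. In this case every prime divisor of $\cB$ meets $\cM_t$, with exactly the following exceptions: $D_{-1}$ if $r_1=1$ and $p(A^+(1))>p(v)$, and $D_0$ if $r_0=1$ and $p(B^-(0))<p(v)$.
\end{prop}

\begin{proof}
Let $E$ be a very general member of $\cB$ or of a prime divisor of $\cB$.

If $r_0=0$, the inequality $p(A(1))\leq p(v)$ always holds. By Lemma \ref{lem:codim} (2), $E$ has no proper saturated subsheaf with $\alpha=1$ and $\beta\geq\beta(v)$, because these occur in codimension at least $g$. So $E$ is $\mu_{t'}$-semi-stable for $t'\gg0$, and it is $\mu_t$-stable by Lemma \ref{lem:key}.

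Let $r_0>0$. Unstable bundles on $C$ have codimension at least $g$. A sheaf of colength one in a $\mu_t$-stable bundle is $\mu_t$-stable. Hence Lemma \ref{lem:basic} (1) shows that $G_1$ and $G_0$ are semi-stable for every polarization. If $p(G_1)>p(E)$, then $E$ is unstable. Otherwise $G_1$ and $G_0$ have the same slope at some $t'\geq t$, so $E\in\cM^\mu_{t'}$. Then $E$ is semi-stable by Lemma \ref{lem:key} and Remark \ref{rem:between}. Since a non-empty $\cM_t$ meets $\cB^0$ by Proposition \ref{prop:lci}, this proves all the assertions.
\end{proof}

\subsection{}
We call a prime divisor of $\cM_t^\mu$ or $\cM_t$ unbalanced if its members are. Such divisors can exist only for $2t\leq g$.

\begin{prop}\label{prop:cartier}
$\cM_t^\mu$ is normal. No non-zero integral combination of unbalanced divisors of $\cM_t$ is Cartier on $\cM_t$. If $t$ is not a wall, such a combination already fails to be Cartier at a $\mu_t$-stable sheaf.
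\end{prop}

\begin{proof}
Let $D$ be an unbalanced divisor of $\cM_t^\mu$, and $\tau$ the type of its general member. Then $c(\tau)=1$. Since $q(k)>g-1\geq1$ for $k\leq-3$, \eqref{eq:c} shows that the extreme exponents are $m-1$ and $m+1$ for some $m$, that all $n_k$ vanish, and that $\epsilon=\delta_m+\delta_{m+1}<1$. We note two consequences of \eqref{eq:eps}.
\begin{enumerate}
\item[(i)] A $\mu_t$-semi-stable sheaf with $\epsilon<1$ has its type determined by its exponents. Indeed $n_k=0$ and $0\leq\delta_k<1$, and the exponents determine $\delta_k$ modulo $\Z$.
\item[(ii)] All such sheaves have the same $\sum a_i^2$, because $2t>1$ and $\sum a_i^2\equiv r_1\pmod2$.
\end{enumerate}
Hence a member of $\cM_t^\mu$ of type $\tau$ lies on no unbalanced divisor other than $D$.

We write $G_{m+1}=\pi^*F((m+1)C_0)$ and $G_{m-1}=\pi^*F'((m+1)C_0)\otimes\omega_{X/C}$. Then $\Ext^{i+1}(G_{m+1},G_{m-1})=\Ext^i(F,F')$ and $\chi(F,F')=c(\tau)=1$. By a theorem of Hirschowitz, the tensor product of two general bundles on $C$ has $H^0=0$ or $H^1=0$ \cite[Theorem 1.2]{RT}. Thus $\Ext^1(F,F')=0$ at a general point $E$ of $D$, and $\Ext^2(E,E)=0$ by \eqref{eq:ext2}. So $\cM_t^\mu$ is smooth in codimension one, and it is normal by Proposition \ref{prop:lci}.

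We next find stable $F,F'$ with $\Ext^1(F,F')\neq0$. Let $\rho,\rho'$ be their ranks. As $\chi(F,F')=1$, each has coprime rank and degree, and
\[
\mu(F\otimes K_C)-\mu(F')=g-1-\frac1{\rho\rho'}\geq1-\frac1{\rho'}.
\]
Hence $\lceil\mu(F')\rceil\leq\lfloor\mu(F\otimes K_C)\rfloor$. For any coprime $(\rho,d)$, some stable bundle of rank $\rho$ and degree $d$ contains a line bundle of degree $\lfloor d/\rho\rfloor$. To see this for $\rho\geq2$, take $(\rho^*,d^*)$ with $0<\rho^*<\rho$ and $\rho^*d-\rho d^*=1$. Then $\lfloor d^*/\rho^*\rfloor=\lfloor d/\rho\rfloor$. A stable bundle with invariants $(\rho-\rho^*,d-d^*)$ has a non-split extension by any stable bundle with invariants $(\rho^*,d^*)$. This extension is stable, since no fraction with denominator less than $\rho$ lies strictly between its slope and that of the quotient. So induction applies. Dually, we can prescribe a quotient line bundle of degree $\lceil d/\rho\rceil$. After a twist of degree 0 we obtain a non-zero map $F'\to F\otimes K_C$, as required. Therefore the determinantal locus of stable pairs with $\dim\Hom(F,F')\geq2$ has a component $\Sigma$, of codimension at most 2.

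Let $s\geq t$ be the largest value at which $\delta_m$ and $\delta_{m+1}$ are non-negative. Suppose that $\delta_{m+1}=0$ at $s$. Consider the extensions $E'$ of $G_{m-1}$ by $G_m$, where $F'$ lies in the projection of $\Sigma$, and $G_m$ is zero or comes from a stable bundle. They are $\mu_{s'}$-semi-stable for some $s'\geq s$, because $\delta_m\geq0$, and they form a locus of codimension at most 2. By Lemma \ref{lem:key} one of them is $\mu_s$-semi-stable. We fix it, choose $F$ with $(F,F')\in\Sigma$, and form the extensions
\[
0\to E'\to E_\xi\to G_{m+1}\to0,\qquad
\xi\in\C^2\subset\Ext^1(G_{m+1},E')=\Hom(F,F').
\]
If instead $\delta_m=0$ at $s$, we take for $E'$ an extension of $G_m$ by $G_{m+1}$, and use $\Ext^1(E',G_{m-1})=\Hom(F,F')$ in the same way. In both cases $E_\xi\in\cM_s^\mu$, and $E_0$ has type $\tau$. For $\xi\neq0$ the extension does not split on the generic fibre, so $E_\xi$ has smaller $\sum a_i^2$ than $E_0$. Let $D'$ be the closure of the sheaves of type $\tau$ in $\cM_s^\mu$. Its inverse image in $\C^2$ is the origin. Hence no non-zero multiple $lD'$ is Cartier at $E_0$.

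Let $Z\subset D'$ be a component through $E_0$ of the locus where $lD'$ is not Cartier. The punctured spectrum of a complete intersection local ring of dimension at least 4 has trivial Picard group \cite[XI, 3.13]{SGA}. So $Z$ has codimension at most 3 in $\cM_s^\mu$. A very general $E\in Z$ lies in $D'$ and specializes to $E_0$. It therefore has the exponents of $E_0$, and it has type $\tau$ by (i) applied at $s$. The flat limit of $E_{\geq k}$ is contained in $(E_0)_{\geq k}$ and has the same class, so the two are equal. Thus the factors $G_k$ of $E$ specialize to those of $E_0$, and they come from stable bundles.

If $D$ meets $\cM_t$, the type $\tau$ satisfies $p(E_{\geq k})\leq p(v)$ for all $k$. Then $E\in\cM_t$ by Lemma \ref{lem:key} and Remark \ref{rem:between}. Any $t$-sequence for $E$ is falling, so $E$ is $\mu_t$-stable if $t$ is not a wall. The divisor $lD$ is not Cartier at $E$, and no other unbalanced divisor passes through $E$.
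\end{proof}

\section{The Picard group of $\oM_t(v)$}

\subsection{}
The Jordan-H\"older factors of the members of $\cM_t$ have reduced Hilbert polynomial $p(v)$. This imposes two linear conditions, so their classes span a subgroup of $N$ of rank $1+\omega$ with $\omega\in\{0,1\}$. Let $K\subset N^\vee$ be its annihilator. We have $\omega=1$ exactly when $v=v'+v''$, where $v'$ is not proportional to $v$, $p(v')=p(v)$, and $\cM_t(v')$ and $\cM_t(v'')$ are non-empty. Off the walls $\omega=0$.

\begin{prop}\label{prop:descent}
Assume that $\cM_t$ is normal and tautological, and that $R=R(\cM_t)$ is a direct summand of $N^\vee$. Then $\oM_t(v)$ is a normal variety, and
\[
\Pic(\oM_t(v))\cong\Pic(Y)\oplus K/R,\qquad K/R\cong\Z^{\oplus(3-\omega-\rk R)}.
\]
If moreover $\omega=0$ and every Weil divisor on $\cM_t$ is Cartier, then $\oM_t(v)$ is locally factorial.
\end{prop}

\begin{proof}
$\oM_t(v)$ is a good quotient of a normal irreducible open subset of a quot-scheme. By Kempf's lemma \cite[Theorem 4.2.15]{HL}, its Picard group consists of the line bundles on $\cM_t$ on whose fibres the automorphism groups of the polystable sheaves act trivially. At $\bigoplus E_i^{\oplus m_i}$, the group $\prod GL(m_i)$ acts on $\lambda(u)$ by $\prod\det^{u(E_i)}$. So $\lambda(u)$ descends if and only if $u\in K$. In particular $R\subset K$, and the formula follows.

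For the last assertion, take a line bundle on the smooth locus of $\oM_t(v)$. Its pull-back extends to $\cM_t$, with class $\lambda(u)$. Scalars act trivially, so $u(v)=0$ and $u\in K$. Hence the extension descends.
\end{proof}

\begin{thm}\label{thm:g2}
Assume that $g\geq2$ and $2t>g-1$. Then $\oM_t(v)$ is non-empty if and only if $p(A(1))\leq p(v)$. In this case the following hold.

(1) $\oM_t(v)$ is a normal variety, and
\[
\Pic(\oM_t(v))\cong\Pic(Y)\oplus\Z^{\oplus(3-\omega-\#I)},
\]
where $I\subset\{-1,0\}$ is defined by
\begin{align*}
-1\in I&\iff r_1=1\text{ and }p(A^+(1))>p(v),\\
0\in I&\iff r_0=1\text{ and }p(B^-(0))<p(v),\text{ or }r_0=0\text{ and }n=1.
\end{align*}

(2) $\lambda$ maps $K$ onto $\Pic(\oM_t(v))/\Pic(Y)$, and its kernel has the basis $u_j$, $j\in I$.

(3) If $2t>g$ and $t$ is not a wall, then $\oM_t(v)$ is locally factorial.
\end{thm}

\begin{proof}
We set $\cU=\cM_t\cap\cB$. By Propositions \ref{prop:B} and \ref{prop:exist}, $\cU$ is tautological and $R(\cU)$ has the basis $u_j$, $j\in I$. Here we use that, for $r_0=r_1=1$, $0\in I$ implies $-1\in I$, since $v-B^-(0)$ is $A^+(1)$ minus the class of a point. By Lemma \ref{lem:tools} (1), $R(\cU)$ is a direct summand.

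The restriction $\Pic(\cM_t)\to\Pic(\cU)$ is surjective, because the generators extend. A line bundle in its kernel is defined by a Cartier combination of unbalanced divisors, so it is trivial by Proposition \ref{prop:cartier}. If $2t>g$, then $\cM_t\setminus\cU$ has codimension at least 2, so every Weil divisor on $\cM_t$ is Cartier. Now we apply Proposition \ref{prop:descent}.
\end{proof}

\begin{rem}
Off the walls, both inequalities in the definition of $I$ say that $t>t_0-r/r_0r_1$. With $x=t+e/2$, this is the condition $x>x_1$ of \cite[Theorem 5.3]{Y1}.
\end{rem}

\subsection{}
We now turn to $g=1$. Here \eqref{eq:range} is no condition. Since $(K_X,H_t)<0$, $\Ext^2$ vanishes between $\mu_t$-semi-stable sheaves of equal slope, and $\cM_t^\mu$ is smooth. We have $q(k)=tk(k+1)$ and
\[
\chi(P(k),Q(l))=(l-k+1)\langle P,Q\rangle,\qquad
\nu:=-\chi(v,v)=2r^2\Delta(v)=2\langle A,B\rangle.
\]
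The pairing $\Gamma_k\times\Gamma_l\to\frac12\Z$ takes an integral value if $k\equiv l\pmod2$ or if one argument has rank 0. Twisting by $K_X$ sends $P(j+2)$ to $P(j)$. So
\[
\chi(v,P(j))=\chi(P(j+2),v)=u_j(P(j))=-u_j(P(j+2)).
\]

\begin{defn}
$I(t)$ is the set of integers $j$ for which there is a $P\in\Gamma_j$ of positive rank with
\[
\chi(v,P(j))=-1\quad\text{and}\quad p(P(j))<p(v)<p(P(j+2)).
\]
\end{defn}

\begin{lem}\label{lem:FM}
Let $P\in\Gamma_j$ have positive rank, with $\chi(v,P(j))=-1$. If $\Hom(E,W)=\Ext^2(E,W)=0$ for all $E\in\cU$ and all $\mu_t$-stable $W$ of class $P(j)$, then $u_j\in R(\cU)$. In particular $u_j\in R(\cM_t)$ for $j\in I(t)$.
\end{lem}

\begin{proof}
$P$ is primitive, and $R\Hom(\Phi_j(E),F)$ is one-dimensional for every stable bundle $F$ of class $P$. The complex $\Phi_j(E)$ is a direct sum of shifted indecomposable sheaves, and these are semi-stable. A summand with the slope of $P$ would have non-zero $\Hom$ and $\Ext^1$ to some $F$. Any other summand has non-zero Euler pairing with every $F$. So there is only one summand. Its class is primitive, so it is stable, and Lemma \ref{lem:tools} (2) applies.
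\end{proof}

For an $s$-sequence we set $d=-\chi(E_1,E_2)$. By Lemma \ref{lem:codim} (1), such sequences occur in codimension at least $d$. For given classes of $E_1$ and $E_2$ they form a vector bundle stack over an irreducible base, so their middle terms form an irreducible set. The following lemma refines the estimates of \cite{Y3}, where (3) is proved.

\begin{lem}\label{lem:g1}
(1) For any class, $d\geq0$. If $d=0$, then the balanced sheaves of this class have $\epsilon=0$ at $s$.

(2) For the class $v$ and $s<t_0$, we have $d\geq1$, and $d\geq2$ if the sequence is rising.

(3) Let $w=P(k+1)+Q(k)\in N$ with $\rk P>0$ and $\rk Q\geq0$. If $\mu_s(P(k+1))\leq\mu_s(w)$, then a general member of $\cB(w)$ is $\mu_s$-semi-stable.
\end{lem}

\begin{proof}
By \eqref{eq:d}, $d\geq0$. If $d=0$, then all $b_j-a_i$ lie in $\{-1,0\}$ and $\epsilon(E_1\oplus E_2)=0$. This gives (1). By \eqref{eq:d2}, a rising sequence has $d>-\chi(E_2,E_1)\geq0$. The balanced sheaves of class $v$ have $\epsilon>0$ for $s<t_0$, so (2) follows.

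For (3), let $\rk Q>0$. A general member is $\mu_{s'}$-semi-stable at the value $s'\geq s$ where its two factors have equal slopes. It has no rising sequence, as these have $d>0$, and we apply Lemma \ref{lem:basic} (2). If $\rk Q=0$, we take a subsheaf of finite colength in one of the bundles of Lemma \ref{lem:basic} (1).
\end{proof}

We define $I_*\subset\{-2,-1,0,1\}$ as follows. If $r_0>0$, it contains $0$ if $B$ is primitive, $-1$ if $A$ is primitive, $1$ if $\nu$ divides $A$, and $-2$ if $\nu>1$ and $\nu$ divides $B$. If $r_0=0$, it contains $0$ if $n=1$, and $-1$ if $n=1$ and $c_1(v)/r$ is an integral class. For $\nu\geq2$ it is empty, a single integer, or two consecutive integers.

\begin{lem}\label{lem:first}
Let $t<t_0$ be sufficiently close to $t_0$, or let $t=t_0$ and $p(A(1))<p(v)$. Then $\cM_t$ is non-empty and tautological, $I_*\subset I(t)$, and $R(\cM_t)$ is a direct summand with basis $u_j$, $j\in I_*$. If $t=t_0$ and $p(A(1))=p(v)$, the same holds with $I_*\cap\{-1,0\}$ in place of $I_*$.
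\end{lem}

\begin{proof}
We count the prime divisors in $\cB\setminus\cM_t$. First let $r_0=0$, so that $t\gg0$. Since $\epsilon\geq0$, we have $\cM_t^\mu\subset\cB$, and there are no large walls. By Lemma \ref{lem:codim} (2), $\cB\setminus\cM^\mu_t$ has codimension at least 2, and a divisor in $\cB\setminus\cM_t$ requires $\beta(E')=\beta(v)$, $n'=0$ and $r'=n''=1$. So there is at most one, and only if $-1\in I_*$. In that case $[E']$ shows that $-1\in I(t)$, for every value of $t$. If $n=1$, all $P\in\Gamma_0$ of rank one have $\chi(v,P(0))=-1$, so $0\in I(t)$.

Now let $r_0>0$. By \eqref{eq:eps}, $\cM^\mu_{t_0}$ consists of the members of $\cB^0$ whose two factors come from semi-stable bundles. A Harder-Narasimhan stratum of bundles on $C$ with factors $P_1,P_2,\dots$ has codimension $\sum_{i<i'}\langle P_{i'},P_i\rangle$. Hence $\cB\setminus\cM^\mu_{t_0}$ contains one divisor if $B$ is primitive, one if $A$ is primitive, and no others. The general member of the first is a general extension with quotient of class
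\begin{equation}\label{eq:Q}
Q(0),\qquad\text{where }\langle Q,B\rangle=1,\quad0<\rk Q\leq r_0.
\end{equation}
This divisor is $D_0$ if $r_0=1$. The second is described symmetrically. Here and below, symmetry refers to the involution $w\mapsto w^\vee(C_0)$ of $N$. It exchanges the roles of $A$ and $B$, of subsheaves and quotients, and of $j$ and $-1-j$.

We write $A=kA_0$ and $B=lB_0$ with $A_0,B_0$ primitive, and $h=2\langle A_0,B_0\rangle$, so that $\nu=klh$. In a $t_0$-sequence $E_1\oplus E_2\in\cM^\mu_{t_0}$. So $[E_1]=k'A_0(1)+l'B_0(0)$ with $0\leq k'\leq k$ and $0\leq l'\leq l$, and $d=l'(k-k')h$. It follows that $\cM_t=\cM^\mu_{t_0}$ if $p(A(1))=p(v)$. In the other cases, $\cM_t$ consists of the members of $\cM^\mu_{t_0}$ without rising $t_0$-sequences. A rising sequence with $d=1$ has $h=l'=k-k'=1$ and $(k-1)l<k$, so that $k=1$ or $l=1$. Thus at most one more divisor is removed, and only if $\nu$ divides $A$ or $B$.

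If $B$ is primitive, a class $P$ of large rank with $\langle P,B\rangle=1$ shows that $0\in I(t)$. If $A=\nu A_0$ and $p(A(1))<p(v)$, then $A_0$ shows that $1\in I(t)$. The cases $-1$ and $-2$ are symmetric.

In all cases the $u_j$ in question span a direct summand by Lemma \ref{lem:tools} (1). For $\nu=1$ we also use that $u_{-1},u_0,u_1$ take the values $0,0,-1$ on $A(1)$. The lemma now follows from Lemmas \ref{lem:FM} and \ref{lem:tools} (4).
\end{proof}

\subsection{}
Let $s<t_0$. We call a prime divisor of $\cM_s^\mu$ \emph{new at $s$} if its general member is not $\mu_{s'}$-semi-stable for any $s'>s$. Let $P\in\Gamma_j$ have positive rank, with $\chi(v,P(j))=-1$. Let $w$ be $P(j)$ with $j<\alpha(v)$, or $P(j+2)$ with $j+2>\alpha(v)$. Assume that
\begin{equation}\label{eq:w}
\mu_s(w)=\mu_s(v),\qquad\rk w<r,\qquad\cM_s^\mu(v-w)\neq\emptyset.
\end{equation}
We denote by $D(w)$ the closure of the set of sheaves having an $s$-sequence with $[E_2]=w$ in the first case, and with $[E_1]=w$ in the second. We call $j$ its \emph{index}.

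\begin{lem}\label{lem:new}
(1) $D(w)$ is a new divisor at $s$, and its class on $\cM_s^\mu$ lies in the image of $\lambda$.

(2) Every new divisor $D$ at $s$ is of this form.

(3) All $s$-sequences for a very general member of $D$ are falling. If $\nu\geq4$, the index is determined by $D$, and it belongs to $I(s)$ if $D$ does not meet $\cM_s$.
\end{lem}

\begin{proof}
(1) $D(w)$ is irreducible, and its members are unstable for $s'>s$. So it is a proper subset, by Lemma \ref{lem:g1} (3). The members $W$ of $\cM_s^\mu(w)$ are $\mu_s$-stable vector bundles. If $w=P(j+2)$, a non-zero map $W\to E$ with $E\in\cM_s^\mu$ is injective with saturated image. Hence Lemma \ref{lem:FM} applies outside $D(w)$, and Lemma \ref{lem:tools} (3) shows that $D(w)$ is a divisor of class $\pm\lambda(u_j)$.

If $w=P(j)$, the image of a non-zero map $E\to W$ has finite colength $\ell$. With $\rho=\rk P$, the resulting $s$-sequence has $d=1+\ell(r-2\rho)$, while \eqref{eq:d} gives $d\geq\ell(r-\rho)$. So for $\ell>0$ we get codimension at least 2, unless $r=2$ and $\ell=1$. Apart from this case, the same argument applies. In the remaining case the kernel is a line bundle $L$ with $\chi(L,v)=-1$, and $E$ lies on $D([L])$, whose class is already known to be in the image of $\lambda$. The split sheaves $E_1\oplus W$ receive no non-zero map from a line bundle of class $[L]$, so they are not on $D([L])$. Hence we may argue on $\cM_s^\mu\setminus D([L])$.

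(2) Let $E$ be a general member of $D$. Suppose that $E$ is balanced. By the proof of Lemma \ref{lem:first}, $r_0>0$, and up to symmetry $E$ is a general extension with quotient of the class $w=Q(0)$ in \eqref{eq:Q}. We have $\mu_{s'}(w)=\mu_{s'}(v)$ for some $s'\in[s,t_0)$. Lemma \ref{lem:g1} (3) applies at $s'$ to $v-w=A(1)+(B-Q)(0)$. So $E$ is $\mu_{s'}$-semi-stable, $s'=s$ and $D=D(w)$.

Suppose that $E$ is unbalanced, of type $\tau$. Then $c(\tau)=1$, $E$ is general in $\cS_\tau$, and all $n_k=0$ by \eqref{eq:c}. Let $s'\geq s$ be the largest value at which all $\delta_k\geq0$. For some $k$, the sheaves $E'=E_{\geq k}$ and $E''=E/E'$ are non-zero and have the same slope at $s'$. Their types $\tau',\tau''$ have all $\delta$'s non-negative, and
\[
1=c(\tau')+c(\tau'')-\chi(E',E'').
\]
The last term is positive by \eqref{eq:d}. So $c(\tau')=c(\tau'')=0$, and $E'$ and $E''$ are general balanced sheaves. They are $\mu_{s'}$-semi-stable by Lemma \ref{lem:g1} (3), and hence $s'=s$. Let $r',r''$ be their ranks. If both had two different exponents, then $\alpha(E')>\alpha(E'')+1$, and the integers $2r'^2\Delta(E')$ and $2r''^2\Delta(E'')$ would be positive. Then \eqref{eq:d2} would give $-\chi(E',E'')>\frac12(r''/r'+r'/r'')\geq1$. So one of them has a single exponent, and $D=D(w)$ for its class $w$.

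(3) We treat $w=Q(j)$; the case of a subsheaf is the same with the order reversed. Let $0\to E'\to E\to W\to0$ be a very general sequence defining $D(w)$. By Lemma \ref{lem:g1} (2), $E$ has no rising $s$-sequence.

If $E'$ is $\mu_s$-stable, this is therefore the only $s$-sequence for $E$. So $E$ is semi-stable unless $p(w)<p(v)$, in which case $j\in I(s)$. A second description of $D$ requires $[E']=P(k)$ with $(k-j-1)\langle P,Q\rangle=1$. Then either $k=j+2$ and the index is again $j$, or $k=j+3$ and $\nu=3$.

If $E'$ is not $\mu_s$-stable, then $\epsilon(E')=0$ by Lemma \ref{lem:g1} (1), as $E'$ is general. So its factors have $n_k=0$ and equal slopes. A single factor would have a primitive class, because $\chi(E',W)=-1$, and would be $\mu_s$-stable. Hence $[E']=P(k+1)+M(k)$ with both ranks positive, and $k\geq j$. In the equation $1=-\chi(P(k+1),w)-\chi(M(k),w)$, the two integers are positive multiples of $q(j-k-1)$ and $q(j-k)$. So $k=j+1$, and $\chi(P(j+2),v)=-1$. Now $G_{j+2}$ and $G_j=W$ are $\mu_s$-stable bundles, and $G_{j+1}$ is a direct sum of pairwise non-isomorphic $\mu_s$-stable bundles $M_i$. The groups $\Ext^1(M_i,G_{j+2})$ and $\Ext^1(W,M_i)$ are non-zero, and the extension classes are general. So $G_{j+2}$ is the only saturated $\mu_s$-stable subsheaf of $E$ with the slope of $E$, and $W$ is the only such quotient. Every $s$-sequence therefore has $G_{j+2}\subset E_1\subset E'$. It is falling, and the only other description of $D$ is $D(P(j+2))$, of index $j$. By Remark \ref{rem:between}, $E$ is semi-stable unless $p(Q(j))<p(v)$ or $p(P(j+2))>p(v)$. In both cases $j\in I(s)$.
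\end{proof}

\begin{lem}\label{lem:leave}
Let $\nu\geq4$, $t<t_0$ and $j\in I_*\setminus I(t)$. Then there is a new divisor of index $j$ at some $s\in[t,t_0)$.
\end{lem}

\begin{proof}
We must find $w$ satisfying \eqref{eq:w}. If $r_0=0$ and $-1\in I_*$, we saw that $-1\in I(t)$. So by symmetry we may assume that $j=0$ or $1$.

Let $j=1$, so that $A=\nu A_0$. As $\mu_t(A_0(1))<\mu_t(v)$ and $1\notin I(t)$, the class $w=A_0(3)$ has $\mu_t(w)\leq\mu_t(v)$. Equality holds at some $s\in[t,t_0)$. Lemma \ref{lem:g1} (3) applies to $v-w=(\nu-3)A_0(1)+(B+2A_0)(0)$.

Let $j=0$. The $Q\in\Gamma_0$ with $\langle Q,B\rangle=1$ form a progression with difference $B$. For those of positive rank, the slopes of $Q(0)$ increase to a limit greater than $\mu_t(v)$, which is infinite if $r_0=0$. Let $Q$ be the first term of positive rank with $p(Q(0))\geq p(v)$, and set $P=Q-B$. If $\rk P\leq0$, then $Q$ is the class in \eqref{eq:Q}. We take $w=Q(0)$, as in the proof of Lemma \ref{lem:new} (2). If $\rk P>0$, then $0\notin I(t)$ gives
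\[
\mu_t(P(2))\leq\mu_t(v)\leq\mu_t(Q(0)).
\]
Let $s\in[t,t_0)$ be the largest value for which both inequalities hold. We have $\langle P,Q\rangle=1$, and the inequalities show that $A+B=xP+yQ$ with positive $x,y\in\frac12\Z$. Here $x+y=\nu/2\geq2$, and
\[
v=P(2)+M(1)+Q(0),\qquad M=A-2P=(x-1)P+(y-1)Q\in\Gamma_1.
\]
If $\rk M=0$, then $x$ and $y$ are integers, so $M=0$. Thus for $\rk M\geq0$ we take for $w$ one of $P(2)$, $Q(0)$ which has the slope of $v$ at $s$, and Lemma \ref{lem:g1} (3) applies to $v-w$.

If $\rk M<0$, then $y=1/2$, because $\rk Q\geq\rk P$. We set $M'=-M$ and $m=2x-2\geq1$. Then
\[
Q=2M'+mP,\qquad v=P(2)+mP(0)+M'(-1).
\]
Let $\theta(z)=(c_1(z),H_s)-\rk(z)\mu_s(v)$. We have $\theta(P(0))<\theta(P(2))\leq0$ and $\theta(v)=0$. Hence $\theta(M'(0))>\theta(M'(-1))\geq-m\theta(P(0))>0$, and so $\theta(Q(0))>0$. Therefore $w=P(2)$ has the slope of $v$ at $s$, and Lemma \ref{lem:g1} (3) applies to $v-w=mP(0)+M'(-1)$.
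\end{proof}

\begin{thm}\label{thm:g1}
Assume that $g=1$, and let $H_t$ be any polarization. Then $\oM_t(v)$ is non-empty if and only if $p(A(1))\leq p(v)$. In this case it is a normal variety, locally factorial off the walls, and
\[
\Pic(\oM_t(v))\cong\Pic(J\times J)\oplus\Z^{\oplus a},
\]
where the second summand is $\lambda(K)$. The number $a$ is as follows.

(1) If $\nu\geq4$ or $p(A(1))=p(v)$, then $a=3-\omega-\#I(t)$, and the kernel of $\lambda$ has the basis $u_j$, $j\in I(t)$. Moreover $I(t)\subset I_*$.

(2) Otherwise $a=0$ for $\nu=1$, and $a=1$ for $\nu=2,3$, with one exception: $a=2$ if $\nu=3$ and $v=P(k+3)+Q(k)$, where $P\in\Gamma_{k+3}$ and $Q\in\Gamma_k$ have positive ranks and $p(P(k+3))<p(v)$.
\end{thm}

\begin{proof}
The inequality is necessary by Proposition \ref{prop:lci}. By Proposition \ref{prop:descent}, it suffices to show that $\cM_t$ is non-empty and tautological and to compute $R(\cM_t)$. For $t=t_0$ we use Lemma \ref{lem:first}. There $I(t)$ has no further elements in case (1), by Lemmas \ref{lem:FM} and \ref{lem:tools} (1). For case (2), note that $\#I_*=3$ if $\nu=1$, and $\#I_*=2$ if $\nu=2,3$.

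Let $t<t_0$. We choose $t_*\in(t,t_0)$ as in Lemma \ref{lem:first}, above all the walls less than $t_0$, and set $\cU=\cM_t\cap\cM_{t_*}$. A member of $\cM_{t_*}\setminus\cU$ has a rising $s$-sequence with $s<t_0$. So this complement has codimension at least 2, by Lemma \ref{lem:g1} (2). Thus $\cU$ is tautological, $R(\cU)$ has the basis $u_j$, $j\in I_*$, and the functions on $\cU$ are constant.

A member of $\cM_t$ which is $\mu_{t_*}$-semi-stable lies in $\cM_{t_*}$. Hence the prime divisors in $\cM_t\setminus\cU$ come from new divisors at values $s\in[t,t_0)$. Conversely, a very general member of a new divisor at $s>t$ is $\mu_t$-stable, by Lemmas \ref{lem:g1} (2) and \ref{lem:new} (3). By Lemma \ref{lem:new} (1), the class on $\cM_t$ of each of these divisors lies in the image of $\lambda$ modulo those which are new at smaller values. By induction they all lie in the image. So $\cM_t$ is tautological, and $R(\cU)/R(\cM_t)$ is the free group on these divisors. In particular $R(\cM_t)$ is a direct summand.

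Let $\nu\geq4$. The group $R(\cM_t)\subset R(\cU)$ contains $u_j$ for $j\in I(t)$, so $I(t)\subset I_*$ by Lemma \ref{lem:tools} (1). By Lemmas \ref{lem:leave} and \ref{lem:new} (3), at least $\#(I_*\setminus I(t))$ new divisors meet $\cM_t$. Comparing ranks, we obtain (1).

Let $\nu\leq3$. A falling $s$-sequence with $s<t_0$ has $-\chi(E_1,E_2)\geq1$ and $-\chi(E_2,E_1)\geq2$. So a wall below $t_0$ requires $\nu=3$, equality in both estimates, and $\Delta(E_1)=\Delta(E_2)=0$. This means that $[E_1]=P(k+3)$ and $[E_2]=Q(k)$, with $\langle P,Q\rangle=1/2$. The conditions $P+Q=A+B$ and $0<\rk P<r$ then determine $P$ and $Q$, and $r_1$ determines $k$. Hence there is at most one new divisor. It meets $\cM_t$ exactly when $p(P(k+3))\leq p(v)$, and $\omega=1$ exactly when equality holds. This proves (2).
\end{proof}

\section{Counterexamples}

\subsection{}
We no longer assume \eqref{eq:range}. Let $E$ be a torsion free sheaf of rank 2, and $L$ a saturated subsheaf of rank one with $2c_1(L)-c_1(E)=\pm(b\sigma-mf)$. The additivity of $\ch_2$ gives
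\begin{equation}\label{eq:rank2}
4\Delta(E)\geq bm,
\end{equation}
with equality if and only if $L$ and $E/L$ are line bundles.

\begin{prop}
Let $g\geq2$, and let $H_t$ be any polarization on $X$. There is a class $v$ of rank 2 with the following properties.

(1) If $2t<g-1$, then $\oM_t(v)$ is reducible.

(2) If $g-1<2t<g$, then $t$ is not a wall, and $\oM_t(v)$ is not $\Q$-factorial.

(3) If $2t<1$, then $t$ is not a wall, and the Picard number of $\oM_t(v)$ is greater than that given by the formula of Theorem \ref{thm:g2}.
\end{prop}

\begin{proof}
We set $m=\lfloor2t\rfloor+1$, and take line bundles $L_1,L_2$ with $\alpha(L_2)=0$ and $c_1(L_1)-c_1(L_2)=2\sigma-mf$. Let $v=[L_1]+[L_2]$, so that $r_0=0$ and $n=m$. If $b'\geq4$ and $m'\geq b't$ are integers, then
\begin{equation}\label{eq:big}
b'm'\geq4m'\geq2(m'+1)\geq2(4t+1)>2m=4\Delta(v).
\end{equation}
For the class $v$, the number $b$ in \eqref{eq:rank2} is even and the coefficient of $f$ is an integer. So $t$ can be a wall only if $2t\in\Z$.

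We have $\dim\Ext^1(L_2,L_1)\geq3(m+g-1)$. We claim that every non-split extension $E$ of $L_2$ by $L_1$ is $\mu_t$-stable. A saturated line bundle $L\subset E$ with $\mu_t(L)\geq\mu_t(E)$ is $L_2(-D)$, where $D>0$ and $(D,H_t)\leq(m-2t)/2<1$. So $(D,f)\geq1$, and $2c_1(L)-c_1(E)=-(b'\sigma-m'f)$ with $b'\geq4$ and $m'\geq b't$. This contradicts \eqref{eq:rank2} and \eqref{eq:big}.

The type $\tau$ of these extensions has $c(\tau)=m+1-g$. There are also balanced $\mu_t$-stable sheaves of class $v$, namely subsheaves of colength $m$ in $\pi^*F(C_0)$ with $F$ stable. In case (1) we have $c(\tau)\leq0$, so $\cS_\tau$ is not contained in the closure of $\cB$. In case (2) we have $c(\tau)=1$, and Proposition \ref{prop:cartier} applies.

In case (3) we have $n=1$. As $L_1$ and $L_2$ vary, the extensions above map onto $J\times J$. Consider three rational curves of stable sheaves. The first is a line in $\PP\Ext^1(L_2,L_1)$. The other two consist of kernels of surjections $\pi^*F(C_0)\to\C_x$, where we vary either the surjection or the point $x$ along a fibre. For $u(v)=0$, the degrees of $\lambda(u)$ on them are $\pm u(L_1)$, $\pm u(\C_x)$, and $\pm u(\cO_f)$ modulo $u(\C_x)$. These three classes and $v$ span $N\otimes\Q$, and the curves are contracted in $J\times J$. So the Picard number of $\oM_t(v)$ exceeds that of $J\times J$, and hence that of $C\times J$, by at least 3. The formula would give an excess of 2 over $C\times J$.
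\end{proof}

\subsection{}
The last example has odd fibre degree. It shows that the assumption on $e$ in \cite{Y1} cannot simply be omitted.

\begin{prop}
Assume that $e\leq-3$. There is a class $v$ with $r=2$ and $(c_1,f)=1$ such that, for $t$ slightly less than $(-e-2)/6$, the scheme $\oM_t(v)$ is disconnected and $\Pic(\oM_t(v))/\Pic(J\times J)$ is not finitely generated.
\end{prop}

\begin{proof}
We set $m=-e/2-1$. Take line bundles $L_1,L_2$ with $\alpha(L_1)=2$ and $c_1(L_1)-c_1(L_2)=3\sigma-mf$, and let $v=[L_1]+[L_2]$. Then $t_0=4\Delta(v)=3m$. The bundle $R^1\pi_*(L_2\otimes L_1^\vee)$ has rank 2 and slope $m$, and its projectivization is $X$. So its line subbundles have degree at most $m+e/2=-1$. Hence $\Ext^1(L_1,L_2)=0$ for all $L_1,L_2$ in these numerical classes.

For $t$ slightly less than $m/3$, the non-split extensions of $L_2$ by $L_1$ are $\mu_t$-stable. They are parametrized by a projective bundle over $J\times J$, so they form a closed subset $M'$ of $\oM_t(v)$. It is also open, since the obstruction to deforming the subsheaf $L_1$ lies in $\Ext^1(L_1,L_2)$.

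We show that a general $E\in\cB^0$ is $\mu_{m/3}$-stable, and so lies in $\oM_t(v)\setminus M'$. Let $L\subset E$ be a saturated line bundle with $\mu_{m/3}(L)\geq\mu_{m/3}(E)$. It maps non-trivially to $G_0$, so $2c_1(L)-c_1(E)=-(b'\sigma-m'f)$ with $b'\geq1$ odd and $m'\geq b'm/3$. By \eqref{eq:rank2}, $b'\leq3$. If $b'=3$, then $E$ is an extension of some $L_1$ by some $L_2$. It splits, and so is not balanced. If $b'=1$, then $L=G_0(-\pi^*D)$ with $D\geq0$ and $m'=3m-2\deg D>0$. The class of $E$ then lies in the kernel of $\Ext^1(G_0,G_1)\to\Ext^1(L,G_1)$, which has dimension at most $2\deg D$. As $D$ varies, these classes fill a set of dimension at most $3\deg D<9m/2$. But $\dim\Ext^1(G_0,G_1)\geq2(3m+g-1)$.

Thus $\oM_t(v)$ is disconnected. The component $M'$ maps onto $J\times J$, and the determinant maps its complement onto $J$. So both pull-back maps on Picard groups have finite kernels. The line bundles which are trivial on $M'$ and come from $\Pic^0(J)$ on the complement therefore have uncountable image in $\Pic(\oM_t(v))/\Pic(J\times J)$.
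\end{proof}

Every curve of genus $g\geq3$ carries ruled surfaces with $e=-g$ \cite{LN}. So \eqref{eq:main} fails for values of $2t$ just below $(g-2)/3$, and any lower bound on $t$ which ensures it on all ruled surfaces must grow linearly with $g$.

\end{document}
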